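\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Characterization of the non-differentiability sets of symmetrically differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f\colon\R\to\R$ is symmetrically differentiable if at every $x$ the quotient $(f(x+h)-f(x-h))/2h$ has a finite limit as $h\to0$. On which sets can such a function fail to have an ordinary derivative?

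We prove that these sets are exactly the countable unions of sets $p(F)$, where $F$ is closed and asymptotically symmetric about each of its points, and $p(F)$ is the set of non-isolated porosity points of $F$. For arbitrary continuous functions we characterize the sets where the symmetric derivative exists and the ordinary one does not.

Two examples show that porosity alone cannot give such a description. The non-differentiability set of a symmetrically differentiable function need not be $\sigma$-strongly porous, and the class of these sets is not invariant under bi-Lipschitz maps.
\end{abstract}

\section{Introduction}\label{secintro}

The symmetric derivative of $f\colon\R\to\R$ at $x$ is
$$f^s(x)=\lim_{h\to0}\frac{f(x+h)-f(x-h)}{2h}.$$
All derivatives in this paper are required to be finite. We call $f$ \emph{symmetrically differentiable} if $f^s(x)$ exists for every $x\in\R$, and we put
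$$N(f)=\{x: f'(x)\text{ does not exist}\},\qquad S(f)=\{x\in N(f): f^s(x)\text{ exists}\}.$$

By a theorem of Zahorski \cite{Za46}, the sets $N(f)$ of Lipschitz functions are the $G_{\delta\sigma}$ sets of measure zero. The study of $S(f)$ goes back to Khintchine \cite{Kh}, who proved in 1927 that it has measure zero if $f$ is measurable. For continuous $f$ much more is true. Belna, Evans and Humke \cite{BEH} showed that $S(f)$ is $\sigma$-porous, Evans \cite{Ev} that it is $\sigma$-symmetrically porous, and Zaj\'{\i}\v{c}ek \cite{Z93} that it is $\sigma$-$(1-\eps)$-symmetrically porous for every $\eps>0$.

In the opposite direction, Foran \cite{Fo} showed that $S(f)$ can be uncountable, and Ponomarev \cite{Po} found a continuous, symmetrically differentiable $f$ for which $N(f)$ is perfect. Zaj\'{\i}\v{c}ek \cite{Z98} proved that every countable union of closed, strongly symmetrically porous sets equals $N(f)$ for some symmetrically differentiable Lipschitz function $f$. To our knowledge, \cite{Z93} and \cite{Z98} contain the best necessary and the best sufficient condition obtained so far. The problem of finding a complete characterization has remained open, both for continuous functions and for symmetrically differentiable ones. See Thomson \cite[Problem 42]{Th} and the survey \cite{Z05}.

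We solve both versions of the problem in terms of the following property of closed sets. Here $d(t,F)$ is the distance from $t$ to $F$, and closed sets are assumed to be nonempty.

\begin{definition}
Let $F\subset\R$ be closed and let $x\in F$. We say that $F$ is \emph{asymptotically symmetric at $x$} if
$$d(2x-y,F)=o(|y-x|)\qquad\text{as } y\to x,\ y\in F.$$
We call $F$ \emph{asymptotically symmetric} if this holds at all of its points.

As usual, $F$ is \emph{porous at $x$} if $\limsup_{t\to x}d(t,F)/|t-x|>0$. We write $p(F)$ for the set of non-isolated points of $F$ at which $F$ is porous.
\end{definition}

In Section \ref{secchar} we prove that $E=N(f)$ for a symmetrically differentiable $f$ if and only if $E=\bigcup_n p(F_n)$ with asymptotically symmetric closed sets $F_n$. No regularity of $f$ is assumed, and it turns out that Lipschitz functions already produce all of these sets. In Section \ref{seccont} we characterize the sets $S(f)$ of continuous functions.

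Some ingredients have appeared before. Countable unions of sets $p(F)$, with no symmetry condition, occur in Kolesnikov's description of the singular boundary points of analytic functions \cite{Ko}. For the sufficiency we add up zigzag functions attached to a sequence of closed sets, and we keep errors below the square of the distance to these sets. Both devices were used by Buczolich, Hanson, Maga and V\'ertesy \cite{BHMV} for the little Lipschitz constant. Lemma \ref{criterion} rests on the classical idea of composing two reflections to get a translation (see \cite{BEH}, \cite{Ch}, \cite{Th}). The main new step is the construction of closed sets which inherit all the approximate symmetries of a given function.

In view of the small gap between the two theorems of Zaj\'{\i}\v{c}ek, it is tempting to guess that the sets in question are just the $\sigma$-strongly symmetrically porous $G_{\delta\sigma}$ sets. Section \ref{secex} shows that this guess fails in both directions. It also shows that no condition invariant under bi-Lipschitz maps can work, and that there is no theorem of Zahorski's form ``$G_{\delta\sigma}$ and small''.

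\section{Characterizing non-differentiability sets}\label{secchar}

We will use two simple remarks without further mention. First, a closed set $F$ is asymptotically symmetric at $x\in F$ if and only if
\begin{equation}\label{symdist}
d(x+h,F)-d(x-h,F)=o(h)\qquad\text{as }h\to0.
\end{equation}
(To obtain \eqref{symdist}, reflect a point of $F$ nearest to $x+h$; it lies within $2|h|$ of $x$.) This condition holds automatically at the points of $F\setminus p(F)$. Second, if the terms of a convergent series have summable Lipschitz constants and all of them are differentiable, or symmetrically differentiable, at $x$, then so is the sum.

\begin{theorem}\label{main}
For a set $E\subset\R$ the following are equivalent.
\begin{enumerate}[(i)]
\item $E=N(f)$ for a symmetrically differentiable function $f\colon\R\to\R$.
\item $E=N(f)$ for a symmetrically differentiable Lipschitz function $f\colon\R\to\R$.
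\item $E=\bigcup_{n=1}^\infty p(F_n)$, where each $F_n$ is an asymptotically symmetric closed set.
\end{enumerate}
\end{theorem}

The sufficiency and the necessity of (iii) come from two pointwise statements.

\begin{lemma}\label{suff}
For any closed sets $F_1,F_2,\ldots$ there is a Lipschitz function $f$ with the following property. Let $x\in\R$, and suppose that $F_n$ is asymptotically symmetric at $x$ whenever $x\in p(F_n)$. Then $f^s(x)$ exists, and $x\in N(f)$ if and only if $x\in\bigcup_n p(F_n)$.
\end{lemma}

\begin{lemma}\label{nec}
For any $f\colon\R\to\R$ there are closed sets $F_1,F_2,\ldots$ such that the following hold at every point $x$ where $f^s(x)$ exists.
\begin{enumerate}[(a)]
\item If $x\in p(F_n)$, then $F_n$ is asymptotically symmetric at $x$, and $x\in N(f)$.
\item If $x\in N(f)$ and $f$ is continuous at $x$, then $x\in p(F_n)$ for some $n$.
\end{enumerate}
\end{lemma}

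\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{suff} shows that (iii) implies (ii), and (ii) trivially implies (i). Assume (i) and take the sets $F_n$ of Lemma \ref{nec}. They are asymptotically symmetric, and $\bigcup_n p(F_n)$ is a subset of $E$ which omits only points of discontinuity of $f$. By Charzy\'nski's theorem \cite{Ch}, a function with a finite symmetric derivative everywhere has only countably many discontinuities. For each discontinuity $x$ we add to our list the set $F=\{x\}\cup\{x\pm2^{-k}:k\in\N\}$, which is asymptotically symmetric and has $p(F)=\{x\}$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{suff}]
First consider one closed set $F$. Write $d(t)=d(t,F)$ and set
$$u(t)=2d(t)-\max\{d(s):|s-t|\le d(t)\}.$$
Then $u$ vanishes on $F$ and on the unbounded components of $\R\setminus F$. On a bounded component of length $2L$ we have $u=\max\{0,2d-L\}$. This is a tent of height $L$, with slopes $\pm2$, over the middle half of the component. In particular $0\le u\le d$. Mollifying each tent with a sufficiently narrow kernel, we get a $2$-Lipschitz function $f_F\ge0$ which is smooth on $\R\setminus F$, vanishes near the isolated points of $F$, and satisfies
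\begin{equation}\label{square}
|f_F(t)-u(t)|\le d(t)^2\qquad(t\in\R).
\end{equation}
If $F$ is not porous at $x\in F$, then $f_F(x+h)=o(h)$. Hence $f_F$ is differentiable outside $p(F)$.

Now let $x\in p(F)$, and let $F$ be asymptotically symmetric at $x$. Suppose that $|d(x+s)-d(x-s)|\le\eta$ for $|s|\le2|h|$. Since $d$ is $1$-Lipschitz and $d(x\pm h)\le|h|$, the maxima in the definitions of $u(x+h)$ and $u(x-h)$ differ by at most $2\eta$. So $|u(x+h)-u(x-h)|\le4\eta$. By \eqref{symdist} and \eqref{square} we get $f_F^s(x)=0$.

As $x$ is not isolated, asymptotic symmetry forces $F$ to accumulate at $x$ from both sides. Take $\theta>0$ and $t_k\to x$ with $d(t_k)\ge\theta|t_k-x|>0$. The components of $\R\setminus F$ containing the points $t_k$ shrink to $x$. Their midpoints $m_k$ and half-lengths $L_k$ satisfy $u(m_k)=L_k$ and $|m_k-x|\le(1+1/\theta)L_k$. Thus $f_F(x+h)$ is not $o(h)$.

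Finally, put
\begin{equation}\label{fsum}
f=\sum_{n=1}^\infty10^{-n}\big(f_{F_n}-f_{F_n}(0)\big).
\end{equation}
Let $x$ be as in the statement. Every term has a symmetric derivative at $x$, and if $x\notin\bigcup_np(F_n)$, then every term is differentiable at $x$. Suppose that $x\in p(F_k)$. The sum of the terms with $x\notin F_n$ is differentiable at $x$. The function $\sum_{n:\,x\in F_n}10^{-n}f_{F_n}$ is nonnegative, vanishes at $x$ and majorizes $10^{-k}f_{F_k}$, so it is not differentiable at $x$. Hence $x\in N(f)$.
\end{proof}

The rest of this section is devoted to Lemma \ref{nec}. We start by measuring how good a centre of symmetry a point is at a given scale.

\begin{notation}\label{nota}
Let $f\colon\R\to\R$ be given. For $i\in\N$ put $r_i=10^{-i}$ and
\begin{align*}
\widetilde\alpha_i(c)&=\frac1{r_i}\,\inf_{b\in\R}\ \sup_{|s|\le20r_i}|f(c+s)-f(c-s)-2bs|\in[0,\infty],\\
\alpha_i(z)&=\min\Big\{1,\ \inf_{c\in\R}\Big(\widetilde\alpha_i(c)+\frac{|z-c|}{r_i}\Big)\Big\},\\
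\beta_i(z)&=\inf\{\alpha_i(z'):r_i/100\le|z'-z|\le r_i\}.
\end{align*}
\end{notation}

The function $\alpha_i$ is $r_i^{-1}$-Lipschitz, and $\alpha_i(y)\to0$ whenever $f^s(y)$ exists.

\begin{lemma}\label{reflect}
Let $y,z,b\in\R$, $\eta>0$, $i\in\N$ and $R=|z-y|+21r_i$.
\begin{enumerate}[(a)]
\item If $|f(y+s)-f(y-s)-2bs|\le\eta$ for $|s|\le R$, then $|\alpha_i(2y-z)-\alpha_i(z)|\le2\eta/r_i$.
\item If $|f(y+s)-f(y)-bs|\le\eta$ for $|s|\le R$, then $\alpha_i(z)\le2\eta/r_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is immediate. In (a), only points $c$ with $|c-z|<r_i$ matter in the definition of $\alpha_i(z)$. For such a $c$, for $c^*=2y-c$ and for $|s|\le20r_i$, two applications of the hypothesis give
$$\big|f(c^*+s)-f(c^*-s)+f(c+s)-f(c-s)-4bs\big|\le2\eta.$$
Hence $\widetilde\alpha_i(c^*)\le\widetilde\alpha_i(c)+2\eta/r_i$, and so $\alpha_i(2y-z)\le\alpha_i(z)+2\eta/r_i$. Now exchange $z$ and $2y-z$.
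\end{proof}

\begin{lemma}\label{criterion}
If $f$ is continuous at $x$, $f^s(x)$ exists and $\beta_i(x)\to0$, then $f$ is differentiable at $x$.
\end{lemma}

\begin{proof}
Adding an affine function to $f$ does not change $\beta_i$. So we may assume that $x=0$ and $f(0)=f^s(0)=0$, in which case $f(t)-f(-t)=o(t)$. For large $i$ there are $t_i$ with $r_i/200\le|t_i|\le2r_i$ and $\widetilde\alpha_i(t_i)\to0$. Replacing $f(t_i-s)$ by $f(s-t_i)$, we find numbers $b_i$ such that
\begin{equation}\label{transl}
f(s+t_i)-f(s-t_i)=2b_is+o(r_i)\qquad\text{uniformly for }|s|\le20r_i.
\end{equation}
Apply \eqref{transl} for the index $i$ with $s=t_{i+1}$, and for the index $i+1$ with $s=t_i$. The two left-hand sides differ by $o(r_i)$. Therefore $b_it_{i+1}-b_{i+1}t_i=o(r_i)$, that is,
$$\frac{b_{i+1}}{t_{i+1}}-\frac{b_i}{t_i}=o(10^i).$$
Summation gives $b_i/t_i=o(10^i)$, so $b_i\to0$. The right-hand side of \eqref{transl} is thus $o(r_i)$.

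Let $\omega_i=\sup\{|f(t)|:|t|\le2r_i\}$. Any point of $[-20r_i,20r_i]$ can be moved into $[-|t_i|,|t_i|]$ by at most $2000$ steps of length $2|t_i|$ towards the origin. By \eqref{transl}, it follows that $\omega_{i-1}\le\omega_i+o(r_i)$. Since $\omega_i\to0$ by continuity, we obtain $\omega_i\le\sum_{k>i}o(r_k)=o(r_i)$. Hence $f'(0)=0$.
\end{proof}

Our closed sets will be obtained by deleting well separated intervals from $\R$. The next lemma repairs the lack of symmetry at their endpoints.

\begin{lemma}\label{adjust}
Let $\mathcal J$ be a family of bounded open intervals, each at a positive distance from the union of the others, and let $F^0=\R\setminus\bigcup\mathcal J$. Let $A$ be the set of points all of whose neighbourhoods meet infinitely many members of $\mathcal J$. Then there is a closed set $F$ such that $A\subset F\subset F^0$,
$$p(F)=\{y\in A:F^0\text{ is porous at }y\},$$
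and $F$ is asymptotically symmetric at a point of $A$ if and only if $F^0$ is.
\end{lemma}

\begin{proof}
For $J=(a,b)\in\mathcal J$ let $\Delta_J$ be the smaller of $1$ and the distance from $J$ to the union of the other intervals, and let $\delta_J=\Delta_J^2/10$. Call $(a-\delta_J,a)$ and $(b,b+\delta_J)$ the collars of $J$. The collars lie in $F^0$ and have pairwise disjoint closures. We obtain $F$ from $F^0$ by deleting all the collars, except for the points $a-\delta_J(1-1/k)$ and $b+\delta_J(1-1/k)$, $k\ge2$.

A point of $F\setminus A$ has a neighbourhood which meets only finitely many intervals and collars. So it is an isolated point of $F$, an interior point of $F$, or one of the points $a-\delta_J$, $b+\delta_J$, at which $F$ is not porous. In each case it lies outside $p(F)$.

If $y\in A$, then $d(y,J)\ge\Delta_J$ for every $J\in\mathcal J$, and $y$ is a non-isolated point of $F$. The functions $d(\cdot,F)$ and $d(\cdot,F^0)$ differ only on the collars, and on the collars of $J$ they differ by at most $\delta_J$. Hence $|d(t,F)-d(t,F^0)|\le|t-y|^2$ for all $t$, and the remaining claims follow.
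\end{proof}

\begin{proof}[Proof of Lemma \ref{nec}]
We construct one closed set for each pair $(j,\eps)$, where $j\in\N$ and $\eps\in\{1/100,1/101,\ldots\}$. Fix such a pair, and for $i\ge j$ define the weight
$$w_i(z)=\max\Big\{0,\ \min\{\beta_i(z)-\eps,\ \eps-\alpha_j(z),\ \ldots,\ \eps-\alpha_i(z)\}\Big\}\in[0,\eps].$$
By the definition of $\beta_i$,
\begin{equation}\label{dich}
\text{if }w_i(z)>0\text{ and }\alpha_i(y)\le\eps,\text{ then }|y-z|<r_i/100\text{ or }|y-z|>r_i.
\end{equation}
In particular, $|z-z'|<r_i/100$ is an equivalence relation on $\{w_i>0\}$. We call its classes the \emph{clusters} of level $i$. Points of different clusters of level $i$ are more than $r_i$ apart.

We need a notion of centre which is stable under small changes of the weight. For a cluster $C$ of level $i$ put $w(C)=\sup_Cw_i$ and
$$c^+(C)=\sup_{z\in C}\Big(z+r_i\frac{w_i(z)}{w(C)}\Big),\qquad c^-(C)=\inf_{z\in C}\Big(z-r_i\frac{w_i(z)}{w(C)}\Big),$$
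and let $c(C)=(c^+(C)+c^-(C))/2$. Both $c^+(C)-r_i$ and $c^-(C)+r_i$ lie in $[\inf C,\sup C]$, hence so does $c(C)$. Since the diameter of $C$ is at most $r_i/100$, the points with $w_i(z)<w(C)/2$ can be ignored in the definition of $c^\pm(C)$.

The two open intervals with centres $c(C)\pm r_i/4$ and radius $w(C)r_i$ will be called the \emph{gaps} of $C$; they also have level $i$. The distance between a point of $C$ and a point of one of its gaps is between $0.23r_i$ and $0.27r_i$. So \eqref{dich} yields
\begin{equation}\label{far}
\text{if }\alpha_i(y)\le\eps,\text{ then }d(y,J)\ge r_i/5\text{ for every gap $J$ of level }i.
\end{equation}
Two gaps of level $i$ are at least $0.46r_i$ apart. A gap of level greater than $i$ lies within $0.027r_i$ of a point $z$ of its cluster, and $\alpha_i(z)<\eps$. By \eqref{far}, it is at least $r_i/10$ away from every gap of level $i$. Thus Lemma \ref{adjust} applies to the family of all gaps. Let $F^0$, $A$ and $F$ be the corresponding sets. We show that the countably many sets $F$ obtained in this way satisfy (a) and (b).

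We begin with (b). If $x$ is as in (b), then by Lemma \ref{criterion} we can choose $\eps$ so that $\beta_i(x)>2\eps$ for infinitely many $i$. Choose $j$ so that $\alpha_i(x)<\eps/2$ for all $i\ge j$. For this pair, $w_i(x)>\eps/2$ for infinitely many $i$. For each of these $i$ there is a gap of radius at least $\eps r_i/2$ within $0.27r_i$ of $x$. Hence $x\in A$ and $F^0$ is porous at $x$, that is, $x\in p(F)$.

To prove (a), fix $(j,\eps)$ and a point $x\in p(F)$ where $f^s(x)$ exists. We claim that for every $M>0$
\begin{equation}\label{wsym}
\sup_{|z-x|\le Mr_i}|w_i(2x-z)-w_i(z)|\to0\qquad\text{as }i\to\infty.
\end{equation}
It is enough to check this, uniformly, for the terms of the minimum defining $w_i$. For $\beta_i$ it follows from Lemma \ref{reflect}(a). Given $\eta>0$, the same lemma provides an $l_0$ such that $|\alpha_l(2x-z)-\alpha_l(z)|\le\eta$ whenever $l\ge l_0$ and $|z-x|\le Mr_l$. This covers the indices $l_0\le l\le i$. For $l<l_0$ the difference is at most $2Mr_i/r_l$, which tends to $0$. This proves \eqref{wsym}.

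Let $\theta>0$, and let $t_k\to x$ be any sequence with
\begin{equation}\label{pores}
d(t_k,F^0)\ge\theta|t_k-x|>0.
\end{equation}
Such $\theta$ and $(t_k)$ exist, since $F^0$ is porous at $x$. The point $t_k$ lies in a gap $J_k$ of a cluster $C_k$ of some level $i_k$. The gaps of each level form a locally finite family, and $x\in A$ has positive distance from each gap. Therefore $i_k\to\infty$. We abbreviate $r=r_{i_k}$ and $w=w_{i_k}$. For large $k$, \eqref{far} and \eqref{pores} give
$$r/100\ge w(C_k)r\ge\theta|t_k-x|\ge\theta r/5.$$
Consequently, with $M=1+1/\theta$,
\begin{equation}\label{comparable}
w(C_k)\ge\theta/5,\qquad C_k\subset[x-Mr,x+Mr],\qquad|t_k-x|\ge r/5.
\end{equation}
If $f$ were differentiable at $x$, then Lemma \ref{reflect}(b) would give $\beta_{i_k}<\eps$ on $C_k$ for large $k$. This is impossible, as $w>0$ on $C_k$. Thus $x\in N(f)$.

Next we find a mirror image of $C_k$. By \eqref{wsym},
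$$\eta_k:=\sup\{|w(2x-z)-w(z)|:|z-x|\le(M+1)r\}\to0.$$
Let $k$ be so large that $\eta_k<w(C_k)/4$. The reflection in $x$ sends the points of $C_k$ of weight greater than $\eta_k$ to points of positive weight which are less than $r/100$ apart. So it sends them into a single cluster $C_k^*$ of level $i_k$, and $C_k^*$ lies within $(M+1)r$ of $x$. For the same reason it sends the points of $C_k^*$ of weight greater than $\eta_k$ into $C_k$. It follows that $|w(C_k^*)-w(C_k)|\le\eta_k$.

In both clusters the points which matter for $c^\pm$ have weight greater than $\eta_k$. As $w(C_k)\ge\theta/5$, their normalized weights change by $o(1)$, uniformly, under the reflection. Hence $c^\pm(C_k^*)=2x-c^\mp(C_k)+o(r)$, and so $c(C_k^*)=2x-c(C_k)+o(r)$. Thus the endpoints of one of the gaps of $C_k^*$ are within $o(r)$ of those of $2x-J_k$. By \eqref{comparable},
\begin{equation}\label{mirror}
d(2x-t_k,F^0)\ge d(t_k,F^0)-o(|t_k-x|).
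\end{equation}

If $F^0$ were not asymptotically symmetric at $x$, there would be $\theta>0$ and $t_k\to x$ with
$$d(t_k,F^0)-d(2x-t_k,F^0)\ge\theta|t_k-x|>0.$$
This sequence would satisfy \eqref{pores} and violate \eqref{mirror}. So $F^0$, and with it $F$, is asymptotically symmetric at $x$.
\end{proof}

\section{Characterizing exceptional sets of continuous functions}\label{seccont}

We now allow the symmetric derivative to fail to exist at some points. To destroy it on a prescribed null set we use a variant of the construction in \cite{Za46}. Lebesgue measure is denoted by $|\cdot|$.

\begin{lemma}\label{zah}
For every $G_\delta$ set $H$ of measure zero there is a $1$-Lipschitz function $g$ with $g(0)=0$ which is differentiable outside $H$ and has the following property. For every $x\in H$ and $\sigma\in\{0,1\}$ there are $h_k\to0^+$ such that $(g(x+h_kt)-g(x))/h_k\to\sigma t$ for all $t\in[-1,1]$.
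\end{lemma}

\begin{proof}
Zahorski's lemma (\cite{Za50}, see also \cite[Chapter 2]{Br}) states that if an $F_\sigma$ set $B$ has density one at each of its points, then there is an approximately continuous, upper semicontinuous $\psi\colon\R\to[0,1]$ with $\{\psi>0\}=B$. We apply it to $B=\R\setminus H$.

Write $H=\bigcap_kO_k$ with open sets $O_k\ne\R$, and let $U_1=O_1$. Given an open set $U_k\supset H$, put $d_k=d(\cdot,\R\setminus U_k)$ and
$$\varphi_k=\min\Big\{1,\frac{2d_k}{d_k+\psi}\Big\},\qquad V_k=\{\psi<d_k\}.$$
Then $\varphi_k$ is approximately continuous, vanishes outside $U_k$, and equals $1$ on the open set $V_k$, where $H\subset V_k\subset U_k$. Choose an open set $U_{k+1}$ with $H\subset U_{k+1}\subset V_k\cap O_{k+1}$ and
\begin{equation}\label{thin}
|U_{k+1}\cap I|\le|I|^2\quad\text{for every interval }I\not\subset V_k.
\end{equation}
To get \eqref{thin}, let $W_l=\{t:d(t,\R\setminus V_k)>1/l\}$, and for each $l\in\N$ cover $H\cap W_l$ by an open subset of $W_l\cap O_{k+1}$ of measure less than $2^{-l}l^{-2}$.

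Let $\gamma=\sum_k(-1)^{k+1}\varphi_k$ outside $H$, and let $\gamma=0$ on $H$. The sequence $(\varphi_k)$ decreases, so $0\le\gamma\le1$. Put $g(x)=\int_0^x\gamma$.

If $x\notin H$, then $x\notin V_k$ for some $k$, and $U_{k+1}$ has density zero at $x$ by \eqref{thin}. Outside $U_{k+1}$ the function $\gamma$ equals its $k$th partial sum. Hence $\gamma$ is approximately continuous at $x$, and $g'(x)$ exists. If $x\in H$, then $h_k=d(x,\R\setminus V_k)\to0^+$. On $V_k\setminus U_{k+1}$ we have $\gamma=1$ for odd $k$ and $\gamma=0$ for even $k$. By \eqref{thin}, this set contains all of $[x-h_k,x+h_k]$ except for measure at most $4h_k^2$. The odd and the even terms of $(h_k)$ are the required sequences.
\end{proof}

\begin{theorem}\label{main2}
For a set $E\subset\R$ the following are equivalent.
\begin{enumerate}[(i)]
\item $E=S(f)$ for a continuous function $f\colon\R\to\R$.
\item $E=S(f)$ for a Lipschitz function $f\colon\R\to\R$.
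\item $E=X\cap\bigcup_{n=1}^\infty p(F_n)$, where $X$ is an $F_{\sigma\delta}$ set and each $F_n$ is a closed set which is asymptotically symmetric at every point of $X\cap F_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f$ is continuous, then the set $X$ where $f^s$ exists is $F_{\sigma\delta}$ by the Cauchy criterion. So (i) implies (iii) by Lemma \ref{nec}. It remains to show that (iii) implies (ii).

Let $f_0$ be the function \eqref{fsum}. By Lemma \ref{suff}, $f_0^s$ exists on $X$ and $N(f_0)\cap X=E$. Since $f_0$ is Lipschitz, $Z=N(f_0)\setminus X$ is a $G_{\delta\sigma}$ set of measure zero. Every $F_\sigma$ set is a countable disjoint union of differences of closed sets, so the difference of two $G_\delta$ sets is a countable disjoint union of $G_\delta$ sets. Therefore $Z$ is the union of pairwise disjoint $G_\delta$ sets $H_m$, $m\in\N$. Let $g_m$ be given by Lemma \ref{zah} for $H_m$, and put
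$$f=f_0+\sum_{m=1}^\infty2^{-m}g_m.$$
The function $f-f_0$ is differentiable outside $Z$, hence $S(f)\setminus Z=E$. We have to show that $f^s$ exists nowhere on $Z$.

Suppose that $x\in H_m$ and $f^s(x)$ exists. Let $I=\{n:x\in F_n\}$. The function
$$\sum_{n\in I}10^{-n}f_{F_n}+2^{-m}g_m$$
differs from $f$ by a function differentiable at $x$, so it has a symmetric derivative $b$ at $x$. Fix $\sigma\in\{0,1\}$ and take the corresponding sequence $(h_k)$ for $g_m$. After passing to a subsequence, $f_{F_n}(x+h_kt)/h_k$ converges uniformly on $[-1,1]$ to a $2$-Lipschitz function $v_n(t)\ge0$ for every $n\in I$. Then
\begin{equation}\label{linear}
\sum_{n\in I}10^{-n}\big(v_n(t)-v_n(-t)\big)=2(b-2^{-m}\sigma)t\qquad(0\le t\le1).
\end{equation}

By \eqref{square}, $v_n$ is also the limit of the rescalings of the function $u$ associated with $F_n$. Near a point where $v_n>0$ each of these rescalings is eventually a piece of a single tent. Hence $v_n'\in\{0,\pm2\}$ almost everywhere. Moreover, each tent occupies the middle half of an open interval which does not contain $x$. So $u$ has zeros in $[x+h/3,x+h]$ and in $[x-h,x-h/3]$ for every $h>0$. Thus $v_n$ has a zero in $[1/3,1]$ and a zero in $[-1,-1/3]$.

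Differentiating \eqref{linear}, we see that $\sum_{n\in I}10^{-n}(v_n'(t)+v_n'(-t))$ is constant almost everywhere. A number has at most one expansion $\sum10^{-n}e_n$ with $e_n\in\{0,\pm2,\pm4\}$. Therefore each term is constant almost everywhere, and $v_n(t)-v_n(-t)=e_nt$ on $[0,1]$ with a constant $e_n$. As $v_n\ge0$, its two zeros give $e_n\le0$ and $e_n\ge0$. Now \eqref{linear} shows that $b=2^{-m}\sigma$. This cannot hold for both values of $\sigma$.
\end{proof}

\section{Comparing non-differentiability sets with porous sets}\label{secex}

A set $B$ is \emph{strongly porous} at $x$ if there are $0<u_k<v_k\to0$ with $u_k/v_k\to0$ such that for each $k$ one of the intervals $(x-v_k,x-u_k)$, $(x+u_k,x+v_k)$ misses $B$. It is \emph{strongly symmetrically porous} at $x$ if both intervals can be required to miss $B$. A set has one of these properties if it has it at each of its points, and the prefix $\sigma$ refers to countable unions.

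Both of our examples are described by digits. For a sequence $a=(a_n)_{n=1}^\infty$ with $a_n\in\{-3,\ldots,4\}$ let $\pi(a)=\sum a_n10^{-n}$. If $a$ and $a'$ first differ at the place $m$, and $a_m<a'_m$, then
\begin{equation}\label{digits}
\tfrac29\,10^{-m}\le\pi(a')-\pi(a)\le8\cdot10^{-m}.
\end{equation}
So we may speak of the digits of the point $\pi(a)$. An \emph{initial segment} of a point is obtained by replacing all its digits after some place by zeros.

\begin{lemma}\label{rings}
Let $K$ be compact, let $P\subset K$ be countably infinite, and let $s_c>0$ $(c\in P)$ tend to $0$ as $c$ runs through $P$. Assume that the rings $R_c=\{t:s_c/2\le|t-c|\le s_c\}$ are disjoint from each other and from $K$. Put $\varrho_c(y)=|y-c|/s_c$. Then there is a closed set $F$ with
$$p(F)=\{y\in K:\liminf\nolimits_c\varrho_c(y)<\infty\}.$$
It is asymptotically symmetric at $y\in p(F)$ provided that
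\begin{equation}\label{valley}
\min\{\varrho_c(y),1/\varrho_c(y)\}\to0,
\end{equation}
or that $\bigcup_cR_c$ is symmetric about $y$ in some neighbourhood of $y$.
\end{lemma}

\begin{proof}
The rings accumulate only at points of $K$. So Lemma \ref{adjust} applies to the components of their interiors, and $A\subset K$. We have $d(\cdot,F^0)=\sup_cu_c$, where $u_c=d(\cdot,\R\setminus R_c)$ is $1$-Lipschitz, even about $c$, and at most $s_c/4$.

Let $y\in K$ and $0<\eta<1/4$. Each single $u_c$ vanishes near $y$. If $\varrho_c(y)>1/\eta$, then $u_c(y+h)\le\eta|h|$ for all $h$. Hence $F^0$ is not porous at $y$ if $\varrho_c(y)\to\infty$. In the opposite case it is clear that $y\in A$ and that $F^0$ is porous at $y$. This identifies $p(F)$.

If $\varrho_c(y)<\eta$, then $u_c(y\pm h)=0$ for $|h|\le s_c/4$, while for $|h|>s_c/4$
$$|u_c(y+h)-u_c(y-h)|\le2|y-c|\le8\eta|h|.$$
Thus \eqref{valley} implies that $|d(y+h,F^0)-d(y-h,F^0)|\le8\eta|h|$ for all small $h$. The case of exact symmetry is obvious.
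\end{proof}

\begin{theorem}\label{big}
There is a symmetrically differentiable Lipschitz function $f$ such that $N(f)$ is not $\sigma$-strongly porous.
\end{theorem}

\begin{proof}
For $a\in\{-1,0,1\}^\N$ let $n_1<n_2<\cdots$ be the finite or infinite sequence of places of its nonzero digits, and call the integers $\lambda_k=n_{k+1}-2n_k$ its \emph{labels}. Let $K$ be the compact set of points $\pi(a)$ for which $n_1=2$ and the labels are pairwise distinct. Let $P$ consist of the points of $K$ with finitely many nonzero digits. If the last nonzero digit of $c\in P$ is at the place $n(c)$, put $s_c=\frac12 10^{-2n(c)}$. Note that $s_c\le10^{-n(c)}/200$.

Let $c\in P$, and let $y\in K$ first differ from $c$ at the place $m$. Then
\begin{equation}\label{twocases}
|y-c|\ge\tfrac29\,10^{-m}\ \text{ if }m\le n(c),\qquad\tfrac89\,10^{-m}\le|y-c|\le\tfrac{10}9\,10^{-m}\ \text{ if }m>n(c).
\end{equation}
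In both cases $d(y,R_c)>10^{-m}/200$. If $y\in P$ and $n(y)\ge n(c)$, then $m\le n(y)$, so $s_y\le10^{-m}/200$. Hence the rings miss $K$ and each other.

Fix $y\in K$. By \eqref{twocases}, $\varrho_c(y)\to\infty$ along those $c$ which are not initial segments of $y$. If $y$ has infinitely many nonzero digits and $c$ is its initial segment with $n(c)=n_k$, then $\varrho_c(y)$ is between $10^{-\lambda_k}$ and $3\cdot10^{-\lambda_k}$. The labels are distinct, so $|\lambda_k|\to\infty$. Thus \eqref{valley} holds on all of $K$. By Lemma \ref{rings} and Theorem \ref{main}, the set
$$E=\{y\in K\setminus P:\limsup\nolimits_k\lambda_k=\infty\}$$
equals $N(f)$ for a symmetrically differentiable Lipschitz function $f$.

To see that $E$ is not $\sigma$-strongly porous we follow the scheme of Foran's lemma (see \cite{Z05}). For $c\in P$ and $q\in\N$ let $Q(c,q)$ be the compact set of points of $K$ which have $c$ as an initial segment and satisfy
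$$q\mid\lambda_k\quad\text{and}\quad n_{k+1}-n_k\ge q$$
whenever $n_k\ge n(c)$ and $n_{k+1}$ is defined. We claim that for every strongly porous set $B$ and every $Q(c,q)$ there is a set $Q(c',q')\subset Q(c,q)$ which misses $B\cap E$.

Suppose first that some $x\in Q(c,q)$ lies outside the closure $\overline B$. Then we take $q'=q$, and for $c'$ a long initial segment of $x$. If $x\in P$, we take instead $x$ with one distant digit appended, the new label being divisible by $q$.

Suppose now that $Q(c,q)\subset\overline B$. Let $j$ be the number of labels of $c$, and put $c'=c$, $q'=(j+3)q$. Let $x\in E\cap Q(c,q')$ have its nonzero digits at the places $n_k$, and let $c_k$ be its initial segment with $n(c_k)=n_k$. For $n_k\ge n(c)$, call an integer $m\in[n_k+q,n_{k+1})$ \emph{available} if $m-2n_k$ is divisible by $q$, is not divisible by $q'$, and is not a label of $c$. Then $m-2n_k$ is not a label of $c_k$ either, so
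$$c_k\pm10^{-m}\in Q(c,q)\subset\overline B.$$
These two points lie on opposite sides of $x$, at distances between $\frac89 10^{-m}$ and $\frac{10}9 10^{-m}$. The range $[n_k+q,n_{k+1})$ contains at least $(j+2)q$ integers, and among any $(j+2)q$ consecutive ones there is an available one. So the available integers form an infinite sequence with bounded differences. Hence $B$ is not strongly porous at $x$, and $x\notin B$. The claim is proved.

Given strongly porous sets $B_1,B_2,\ldots$, apply the claim to them in turn. After the $l$th application append to $c'$ one distant digit whose label is divisible by $q'$ and exceeds $l$. We get a decreasing sequence of sets $Q(c,q)$ whose common point belongs to $E$ and to none of the sets $B_l$.
\end{proof}

\begin{theorem}\label{small}
There are a strongly symmetrically porous $G_\delta$ set $G$, a countable set $D$ and a bi-Lipschitz homeomorphism $\Phi\colon\R\to\R$ such that
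\begin{enumerate}[(a)]
\item $G\cup D=N(f)$ for some symmetrically differentiable Lipschitz function $f$,
\item there is no symmetrically differentiable $f$ with $G=N(f)$,
\item there is no symmetrically differentiable $f$ with $\Phi(G)\subset N(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ be the compact set of sequences $a\in\{-3,\ldots,3\}^\N$ which obey the following rule: if $a_n=\pm2$ is the $k$th nonzero digit, then $a_{n+1}=\cdots=a_{n+2k}=0$. In this situation we call the place $n$ \emph{marked} and the next $2k$ places \emph{forced}. Let $\Sigma_0$ consist of the sequences in $\Sigma$ with finitely many nonzero digits, and $\Sigma_\infty$ of those with infinitely many marked places. Put
$$K=\pi(\Sigma),\qquad D=\pi(\Sigma_0),\qquad G=\pi(\Sigma_\infty).$$
Then $G$ is a $G_\delta$ set. It is strongly symmetrically porous by \eqref{digits}, since two elements of $\Sigma$ cannot first differ at a forced place.

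Let $\widetilde\pi(a)$ be the point obtained from $\pi(a)$ by increasing every positive digit by $1$. By \eqref{digits}, $\pi(a)\mapsto\widetilde\pi(a)$ is an increasing bi-Lipschitz map on $K$. We extend it to $\Phi$ affinely on the bounded components of $\R\setminus K$, and with slope $1$ on the unbounded ones.

To prove (a), let $P$ consist of those $c\in D$ whose last nonzero digit is $\pm2$. If it is the $k$th nonzero digit and stands at the place $n$, put $s_c=10^{-n-k}$. Let $y\in K$ first differ from $c$ at the place $m$. Then either $m\le n$ and $|y-c|\ge\frac29 10^{-m}$, or $m>n+2k$ and $|y-c|\le\frac13 10^{-n-2k}$. In both cases $d(y,R_c)>10^{-m-1}$. As in the previous proof, it follows that the rings miss $K$ and each other. Let $F$ be given by Lemma \ref{rings}.

Let $y\in K\setminus D$. If $c$ is an initial segment of $y$, then $\varrho_c(y)\le10^{-k}$. Otherwise $\varrho_c(y)\ge\frac29 10^{n-m+k}$ with $m\le n$. A bound on $n-m+k$ bounds $k$. It then bounds $m$, because $y$ has infinitely many nonzero digits, and so it bounds $n$. Therefore $\varrho_c(y)\to\infty$ along the points $c$ of the second kind. So \eqref{valley} holds at $y$, and $y\in p(F)$ if and only if $y\in G$.

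Let $y\in D$, and let $l$ exceed all its nonzero and forced places. The points $c=y+2\cdot10^{-n}$, $n>l$, belong to $P$ and all give the same value of $\varrho_c(y)$, so $y\in p(F)$. The rings which meet a small neighbourhood of $y$ have centres agreeing with $y$ up to the place $l$. The reflection in $y$ changes the signs of the later digits, so it permutes such centres and preserves $s_c$. Hence $\bigcup_cR_c$ is symmetric near $y$. Thus $F$ is asymptotically symmetric and $p(F)=G\cup D$, and (a) follows from Theorem \ref{main}.

We prove (b) and (c) together. Let $f$ be symmetrically differentiable. In case (b) we put $\tau=\pi$, and we may assume that $f$ is differentiable at every point of $D$, since $D\cap G=\emptyset$. In case (c) we put $\tau=\widetilde\pi$. In both cases it suffices to find a point of $\tau(\Sigma_\infty)$ where $f$ is differentiable. We use Notation \ref{nota}.

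Let $b\in\Sigma_0$ have $k-1$ nonzero digits, and let $y=\tau(b)$. Choose $\nu(b)$ so that for $n\ge\nu(b)$ and $|s|\le10^{2-n}$
\begin{equation}\label{late}
\begin{aligned}
|f(y+s)-f(y)-f'(y)s|&\le10^{-n-3k}&&\text{in case (b)},\\
|f(y+s)-f(y-s)-2f^s(y)s|&\le10^{-n-3k}&&\text{in case (c)}.
\end{aligned}
\end{equation}
Let $\Sigma'$ be the set of those $a\in\Sigma$ for which every marked place $n$ satisfies $n\ge\nu(a_1,\ldots,a_{n-1},0,0,\ldots)$. This is a nonempty compact set without isolated points, and $\Sigma'\cap\Sigma_\infty$ is a dense $G_\delta$ subset of it.

For each $l\in\N$ the closed sets
$$\{a\in\Sigma':\alpha_i(\tau(a))\le1/l\text{ for all }i\ge j\},\qquad j\in\N,$$
cover $\Sigma'$. By Baire's theorem the union of their relative interiors is dense in $\Sigma'$. By Charzy\'nski's theorem $f$ has only countably many discontinuities. So we can choose $a\in\Sigma'\cap\Sigma_\infty$ which lies in this union for every $l$, and for which $f$ is continuous at $x=\tau(a)$. Then
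\begin{equation}\label{uniform}
\alpha_i(\tau(a'))\to0\qquad\text{as }i\to\infty\text{ and }a'\to a,\ a'\in\Sigma'.
\end{equation}
By Lemma \ref{criterion} it remains to show that $\beta_i(x)\to0$.

If the place $i+1$ of $a$ is not forced, let $a'=(a_1,\ldots,a_i,e,0,0,\ldots)$, where $e\in\{0,1\}$ and $e\ne a_{i+1}$. Then $a'\in\Sigma'$, and $\beta_i(x)\le\alpha_i(\tau(a'))$ by \eqref{digits}. So $\beta_i(x)\to0$ along these $i$, by \eqref{uniform}.

Now suppose that $n<i+1\le n+2k$, where $a_n=\pm2$ is the $k$th nonzero digit of $a$. Both $n$ and $k$ tend to infinity with $i$. Put
$$y=\tau(a_1,\ldots,a_{n-1},0,0,\ldots),\qquad z=\tau(a_1,\ldots,a_n,0,0,\ldots)+10^{-i-1}.$$
The digits of $z$ and $x$ first differ at the place $i+1$, so $\beta_i(x)\le\alpha_i(z)$. Moreover, $|z-y|+21r_i\le10^{2-n}$ and $r_i\ge10^{-n-2k}$. In case (b), \eqref{late} and Lemma \ref{reflect}(b) give $\alpha_i(z)\le2\cdot10^{-k}\to0$.

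In case (c) the $n$th digit of $z$ is $3$ or $-2$, so the $n$th digit of $2y-z$ is $-3$ or $2$. Hence $2y-z=\widetilde\pi(a')$, where $a'$ agrees with $a$ before the place $n$, $a_n'\in\{-3,1\}$, $a'_{i+1}=-1$, and all other digits are zero. The place $n$ is not marked in $a'$, and therefore $a'\in\Sigma'$. By \eqref{late}, Lemma \ref{reflect}(a) and \eqref{uniform},
$$\alpha_i(z)\le\alpha_i(\widetilde\pi(a'))+2\cdot10^{-k}\to0.$$
Thus $\beta_i(x)\to0$ in both cases, and $f$ is differentiable at $x$.
\end{proof}

Strong symmetric porosity is preserved by bi-Lipschitz homeomorphisms, so $\Phi(G)$ is also a strongly symmetrically porous $G_\delta$ set. Theorems \ref{big} and \ref{small} therefore give the following.

\begin{corollary}
Let $\mathcal N$ be the class of sets $N(f)$ with $f$ symmetrically differentiable.
\begin{enumerate}[(a)]
\item For a $G_{\delta\sigma}$ set, being $\sigma$-strongly symmetrically porous is neither necessary nor sufficient for being contained in a member of $\mathcal N$.
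\item Neither $\mathcal N$ nor the class of subsets of its members is invariant under bi-Lipschitz homeomorphisms of $\R$.
\item A $G_\delta$ subset of a member of $\mathcal N$ need not belong to $\mathcal N$.
\end{enumerate}
\end{corollary}

\end{document}
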